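\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}}{\nobreak\ $\blacksquare$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\lfrak}{\mathfrak{l}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Vb}{\overline{V}{}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\hb}{\overline{h}}
\newcommand{\phib}{\overline{\varphi}}
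\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\Gw}[1][]{\Gamma^{\wedge #1}}

\begin{document}

\title{The de Rham complex of quantized irreducible flag manifolds via a
tensor product of Bernstein-Gelfand-Gelfand resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckenberger and Kolb realized the de Rham complex of a quantized irreducible
flag manifold by dualizing a double complex of induced modules. A short proof
of their theorem is given, for every $q$ which is not a root of unity. The
double complex is shown to be a tensor product of two
Bernstein-Gelfand-Gelfand resolutions, and the de Rham complex is
characterized by a first order condition at one point.
\end{abstract}

\section{Introduction}
An invariant differential operator on a homogeneous space is determined by
what it does at one point, and for the exterior derivative only the first
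order jet of a form at that point matters. The purpose of this paper is to
use this elementary observation for quantum groups.

Let $G/P_S$ be an irreducible flag manifold, let $L_S$ be the Levi factor of
$P_S$, and let $\cB=\C_q[G/L_S]$. I.~Heckenberger and S.~Kolb found a
canonical $q$-analog $\Gw$ of the de Rham complex over $\cB$ \cite{HK04},
\cite{HK06}. In \cite{HK} they built a double complex of
$U_q(\gfrak)$-modules from the quantum Bernstein-Gelfand-Gelfand (BGG)
resolution. Their main result \cite[Theorem 7.14]{HK} says that $\Gw$ and the
locally finite dual $\Omega^\ast$ of the total complex are isomorphic
complexes of covariant $\cB$-bimodules. Their proof has two long parts. The
two differentials are shown to anticommute by an induction which rests on
filtrations and weight estimates. Then a product is constructed on
$\Omega^\ast$, and the resulting surjection $\Gw\to\Omega^\ast$ is seen to be
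injective from the dimension of $\Gw$, which is a main result of \cite{HK06}.

We reprove this result, including the existence of the double complex, as
Theorem \ref{main}. Each of the two parts is replaced by one observation.
First, a highest weight generalized Verma module tensored with a lowest weight
one is induced from the Levi factor. It follows that the double complex is the
tensor product of the BGG resolution with its mirror image (Proposition
\ref{double}), so anticommutativity and exactness are automatic. Second, $\Gw$
is determined by a Poincar\'e lemma to first order: $\dif\omega$ vanishes at
the base point if and only if $\omega$ agrees there to first order with an
exact form (Propositions \ref{unique} and \ref{Gamma}). For $\Omega^\ast$ this
property is dual to a small piece of the exactness of the total complex.

The standard quantum sphere illustrates both steps. Here the BGG resolution is
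an inclusion of Verma modules $F\C[F]v\subset\C[F]v$, and its mirror image is
$E\C[E]\xi\subset\C[E]\xi$. As a complex of vector spaces their tensor product
is the Koszul complex of a polynomial ring in two variables. In the middle
term the elements of degree at most one form a space of dimension six. It is
mapped onto the span of the five vectors $F^av\ot E^b\xi$ with
$1\le a+b\le2$. The kernel is a line, which is dual to the fiber of the
$2$-forms.

Apart from textbook facts the proof uses one result, the quantum BGG
resolution of the trivial module \cite{HKbgg}. This is also the starting point
of \cite{HK}, and it supplies the elements by which the double complex is
defined. About $\Gw$ we use only its definition. In particular its dimension
is a consequence of the proof rather than an ingredient. We need no product on
$\Omega^\ast$, no root vectors or $R$-matrices, and no categorical
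equivalence.

Several other papers treat one half of the de Rham complex. Sinel'shchikov,
Stolin, and Vaksman relate holomorphic forms on the quantized big cell to the
BGG resolution by specialization \cite{SSV}. Kr\"ahmer and Tucker-Simmons
\cite{KTS} and, recently, Tanisaki \cite{Tan} describe Dolbeault complexes by
means of the quadratic dual of the quantized nilradical. Benner \cite{Ben}
describes universal calculi through quadratic coalgebras and recovers the
complex of \cite{HK} for the quantum sphere, leaving the general relation of
his construction to BGG resolutions for later work. We know of no proof of the
full theorem other than the one in \cite{HK}.

Some of our tools have well known models. Proposition \ref{tensor} is an
application of the tensor identity, and together with Lemma \ref{separate} it
is a parabolic version of Lusztig's approximation of the modified quantized
enveloping algebra by tensor products of lowest and highest weight modules
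\cite[Chapter 23]{Lus}. The case $M=\C$ of Lemma \ref{separate} is the
separation property \cite[Proposition 6.1]{HK04}. Lemma \ref{nakayama} and the
case $k=0$ of Lemma \ref{jets} belong to Takeuchi's equivalence \cite{Tak},
\cite{MS}; we include direct proofs because they are short. Proposition
\ref{unique} carries over to higher degrees the principle that a covariant
first order calculus is determined by an ideal \cite{Wor}, \cite{Her}. Its
classical counterpart is the construction of compatibility complexes from jets
\cite{Spe}; see \cite{FMW} for jets in noncommutative geometry.

Sections \ref{prel} and \ref{verma} fix notations and state the results which
are quoted. The double complex is constructed in Section \ref{induced}.
Section \ref{covariant} contains two lemmas on covariant modules, and the
theorem is proved in Section \ref{forms}. An appendix lists the notation.

\section{Preliminaries}\label{prel}
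\subsection{Notations}
Let $\gfrak$ be a finite dimensional complex simple Lie algebra with simple
roots $\alpha_i$, fundamental weights $\omega_i$, positive and negative roots
$R^\pm$, and Weyl group $\Weyl$ with length function $l$. Put
$\rho=\sum_i\omega_i$ and $w.0=w\rho-\rho$. We fix a simple root $\alpha_s$
whose coefficient in every positive root is at most one, and we let $S$ be the
set of the remaining simple roots. This is what it means for $G/P_S$ to be
irreducible. Let $R_S^+$ be the set of positive roots in the span of $S$ and
let $\Weyl^S=\{w\in\Weyl\,|\,R_S^+\subset wR^+\}$. We write $w\to w'$ if
$w(w')^{-1}$ is a reflection and $l(w)=l(w')+1$.

\subsection{Quantum groups}
Let $q\in\C\setminus\{0\}$ not be a root of unity. Let $U=U_q(\gfrak)$ have
the usual generators $E_i,F_i,K_i^{\pm1}$ \cite[6.1.2]{KS}, counit $\vep$,
antipode $\kappa$, and coproduct $\Delta u=u_{(1)}\ot u_{(2)}$ given by
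$\Delta K_i=K_i\ot K_i$ and
\begin{align}\label{coproduct}
  \Delta E_i=E_i\ot K_i+1\ot E_i,\qquad
  \Delta F_i=F_i\ot1+K_i^{-1}\ot F_i.
\end{align}
The algebra automorphism $\eta$ of $U$ exchanges $E_i$ with $F_i$ and $K_i$
with $K_i^{-1}$. Let $L=U_q(\lfrak_S)$ be the Hopf subalgebra generated by all
generators except $E_s$ and $F_s$. Adjoining $E_s$ to $L$ gives the Hopf
subalgebra $P=U_q(\pfrak_S)$, and adjoining $F_s$ gives $\Pb=\eta(P)$. Let
$U^+$, $U^-$, $U^0$ be generated by the $E_i$, the $F_i$, the $K_i^{\pm1}$,
respectively, and define $U_S^\pm$ in the same way with $i\neq s$. A weight
module is a module spanned by vectors on which each $K_i$ acts by
$q^{(\lambda,\alpha_i)}$ for some integral weight $\lambda$. The following
facts are standard \cite[Chapters 4--6]{Jan}, \cite[Chapters 6, 7]{KS}.
\begin{itemize}
\item[(Q1)] Multiplication $U^\pm\ot U^0\ot U^\mp\to U$ is bijective.
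\item[(Q2)] Finite dimensional weight modules over $U$ and over $L$ are
  completely reducible. The simple ones are determined by their highest
  weights, and are denoted by $V(\mu)$ and $M(\lambda)$, respectively.
\item[(Q3)] For dominant $\mu$ the module $V(\mu)$ is the quotient of the
  Verma module $U^-v_\mu$ by $\sum_iU^-F_i^{(\mu,\alpha_i^\vee)+1}v_\mu$.
\end{itemize}
We write $v_\lambda\in M(\lambda)$ and $\xi_{-\lambda}\in M(\lambda)^\ast$ for
a highest and a lowest weight vector. The letters $M$ and $N$ always denote
finite dimensional weight modules over $L$.

The commutation relations give $L=U_S^+U^0U_S^-$, $P=U^+U^0U_S^-$, and
$\Pb=U_S^+U^0U^-$. Hence by (Q1) one has $P\cong U^+\ot_{U_S^+}L$, and
multiplication yields isomorphisms
\begin{align}\label{bigcell}
  P\ot_L\Pb\cong U^+\ot_{U_S^+}\Pb\cong U.
\end{align}

\section{Generalized Verma modules}\label{verma}
\subsection{Notation}
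Regard $M$ as a $P$-module with $E_sM=0$ and $N$ as a $\Pb$-module with
$F_sN=0$, and put
\begin{align*}
  V^M=U\ot_PM,\qquad \Vb^N=U\ot_{\Pb}N,\qquad W^M=U\ot_LM.
\end{align*}
As usual we identify $M$ with $1\ot M$ and $N$ with $1\ot N$. Twisting the
action on $V^{M(\lambda)}=U^-v_\lambda$ by $\eta$ gives
$\Vb^{M(\lambda)^\ast}=U^+\xi_{-\lambda}$, with $uv_\lambda$ corresponding to
$\eta(u)\xi_{-\lambda}$.

A vector of weight $\lambda-\sum_in_i\alpha_i$ in $V^{M(\lambda)}$, or of
weight $-\lambda+\sum_in_i\alpha_i$ in $\Vb^{M(\lambda)^\ast}$, is said to
have \emph{order} $n_s$. This defines gradings by the nonnegative integers,
which we extend to direct sums and, additively, to tensor products. The
components of order zero and one are $M$ and $LF_sM$ in $V^M$, and $N$ and
$LE_sN$ in $\Vb^N$.

\subsection{The resolution of the trivial module}
Let $C_n$ be the direct sum of the modules $V^{M(w.0)}$ with $w\in\Weyl^S$ and
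$l(w)=n$. The BGG differential $\varphi:C_n\to C_{n-1}$ is the $U$-linear map
obtained as a signed sum of the standard maps between the summands. It has the
form
\begin{align*}
  \varphi(v_{w.0})=\sum_{w'\in\Weyl^S,\;w\to w'}y_{w,w'}\,v_{w'.0},
  \qquad y_{w,w'}\in U^-.
\end{align*}

\begin{theorem}{\upshape\cite[Section 3.4]{HKbgg}}\label{BGG}
  The sequence $\cdots\to C_1\stackrel{\varphi}{\to}C_0\to\C\to0$, where
  $uv_0\in C_0$ is mapped to $\vep(u)$, is exact.
\end{theorem}

Twisting by $\eta$ gives a second resolution $(\Cb_\ast,\phib)$ of $\C$. Its
summands are the modules $\Vb^{M(w.0)^\ast}$, and
$\phib(\xi_{-w.0})=\sum_{w\to w'}x_{w,w'}\xi_{-w'.0}$ with
$x_{w,w'}=\eta(y_{w,w'})\in U^+$. The irreducibility of the flag manifold
enters our arguments only through the next lemma.

\begin{lemma}\label{linear}
  The maps $\varphi$ and $\phib$ raise the order by exactly one.
\end{lemma}
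\begin{pf}
The weight $\rho-w\rho$ is the sum of the $l(w)$ roots in $R^+\cap wR^-$. For
$w\in\Weyl^S$ none of them lies in $R_S^+$, so each contains $\alpha_s$ with
coefficient one. Hence a vector of weight $-\sum_in_i\alpha_i$ in $C_n$ has
order $n_s-n$. As $\varphi$ preserves weights, the claim follows for
$\varphi$, and by twisting for $\phib$.
\end{pf}

\section{Modules induced from the Levi factor}\label{induced}
\subsection{A tensor product decomposition}
\begin{proposition}\label{tensor}
  The $U$-linear map $W^{M\ot N}\to V^M\ot\Vb^N$ which is the identity on
  $M\ot N$ is an isomorphism.
\end{proposition}
\begin{pf}
Recall the tensor identities. If $H\subset H'$ are Hopf algebras with
bijective antipodes, $X$ is an $H$-module, and $Y$ is an $H'$-module, then the
canonical $H'$-linear maps
\begin{align*}
  H'\ot_H(X\ot Y)\to(H'\ot_HX)\ot Y,\qquad
  H'\ot_H(Y\ot X)\to Y\ot(H'\ot_HX)
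\end{align*}
are bijective. The inverses send $(u\ot x)\ot y$ to
$u_{(1)}\ot(x\ot\kappa(u_{(2)})y)$ and $y\ot(u\ot x)$ to
$u_{(2)}\ot(\kappa^{-1}(u_{(1)})y\ot x)$. By (\ref{bigcell}) one has
$P\ot_LN\cong\Vb^N$ as $P$-modules. Therefore
\begin{align*}
  W^{M\ot N}\cong U\ot_P\big(P\ot_L(M\ot N)\big)
  \cong U\ot_P(M\ot\Vb^N)\cong V^M\ot\Vb^N,
\end{align*}
and each of these maps is the identity on $M\ot N$.
\end{pf}

From now on we identify the two modules. We record two rules for computing in
them. By (\ref{coproduct}),
\begin{align}\label{oneleg}
\begin{aligned}
  F_i(z\ot z')&=F_iz\ot z'&&\text{if }F_iz'=0,\\
  E_i(z\ot z')&=z\ot E_iz'&&\text{if }E_iz=0.
\end{aligned}
\end{align}
Moreover, for subspaces $Z\subset V^M$ and $Z'\subset\Vb^N$ one has
\begin{align}\label{Lspan}
  L(Z\ot N)=LZ\ot N,\qquad L(M\ot Z')=M\ot LZ',
\end{align}
because $tz\ot n=t_{(1)}(z\ot\kappa(t_{(2)})n)$ and
$m\ot tz'=t_{(2)}(\kappa^{-1}(t_{(1)})m\ot z')$ for $t\in L$.

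\subsection{The filtration by order}
Let $U_k\subset U$ be the span of all products of generators in which at most
$k$ factors belong to $\{E_s,F_s\}$. Thus $U_0=L$ and
$U_1=L+LE_sL+LF_sL$, and
\begin{align}\label{DeltaUk}
  \Delta U_k\subset\sum_{i+j=k}U_i\ot U_j\subset U_k\ot U_k.
\end{align}
The subspaces $\cF_kW^M=U_kM$ exhaust $W^M$, and they are compatible with
direct sums in $M$.

\begin{lemma}\label{order}
  The space $\cF_kW^{M\ot N}$ is contained in the sum of the components of
  order at most $k$ of $V^M\ot\Vb^N$. Equality holds for $k=0$ and $k=1$.
\end{lemma}
\begin{pf}
By (\ref{coproduct}) the algebra $L$ preserves the order, while $E_s$ and
$F_s$ raise it by at most one. This gives the inclusion. The component of
order zero is $M\ot N$. By (\ref{oneleg}) and (\ref{Lspan}) one has
$LF_s(M\ot N)=LF_sM\ot N$ and $LE_s(M\ot N)=M\ot LE_sN$, and the sum of these
two spaces is the component of order one.
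\end{pf}

\begin{lemma}\label{separate}
  For all $M$ and $k$ there is a $U$-linear map from $W^M$ to a finite
  dimensional weight module $V$ over $U$ which is injective on $\cF_kW^M$. In
  particular $\cF_kW^M$ is finite dimensional, and $M$ is a direct summand of
  the $L$-module $V$.
\end{lemma}
\begin{pf}
We may assume that $M=M(\lambda)$. Put $\nu=j\omega_s$ and $\mu=\lambda+\nu$,
where $j\ge k$ is so large that $(\mu,\alpha_s^\vee)\ge k$. Then $\mu$ and
$\nu$ are dominant, and $M\cong M(\mu)\ot M(\nu)^\ast$ because $M(\nu)$ is one
dimensional. By (Q3) the kernel of $V^{M(\mu)}\to V(\mu)$ is
$U^-F_s^{(\mu,\alpha_s^\vee)+1}v_\mu$, as the relations with $i\neq s$ already
hold in $M(\mu)$. So this kernel lies in orders greater than $k$. The same is
true for the map from $\Vb^{M(\nu)^\ast}$ onto the twist $V(\nu)_\eta$ of
$V(\nu)$, and hence for the tensor product
\begin{align*}
  W^M\cong V^{M(\mu)}\ot\Vb^{M(\nu)^\ast}\longrightarrow
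  V(\mu)\ot V(\nu)_\eta
\end{align*}
of the two maps. By Lemma \ref{order} this map is injective on $\cF_kW^M$. The
last claim follows from (Q2).
\end{pf}

\subsection{The double complex}
For $w_1,w_2\in\Weyl^S$ put $W(w_1,w_2)=W^{M(w_1.0)\ot M(w_2.0)^\ast}$ and
$e_{w_1,w_2}=v_{w_1.0}\ot\xi_{-w_2.0}$. This vector generates $W(w_1,w_2)$.
Indeed, $U_S^-e_{w_1,w_2}=M(w_1.0)\ot\xi_{-w_2.0}$ by (\ref{oneleg}), and then
(\ref{Lspan}) applies. The modules and maps of \cite[Section 7.4]{HK} are
\begin{align*}
  D_{n,m}&=\bigoplus_{l(w_1)=n,\;l(w_2)=m}W(w_1,w_2),\\
  h(ue_{w_1,w_2})&=\sum_{w_1\to w_1'}u\,y_{w_1,w_1'}\,e_{w_1',w_2},\\
  \hb(ue_{w_1,w_2})&=(-1)^{l(w_1)}\sum_{w_2\to w_2'}
     u\,x_{w_2,w_2'}\,e_{w_1,w_2'},
\end{align*}
where $u\in U$ and all indices lie in $\Weyl^S$. Put
$D_n=\bigoplus_{i+j=n}D_{i,j}$ for $n\ge0$, and $\delta=h+\hb$. We augment
this sequence by $D_{-1}=\C$ and $\delta(u\ot1)=\vep(u)$ on $D_0=W^\C$.

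\begin{proposition}\label{double}
  The maps $h$ and $\hb$ are well defined, and $(D_{\ast,\ast},h,\hb)$ is the
  double complex $C_\ast\ot\Cb_\ast$. Its rows and columns are exact in
  positive degrees, and the augmented total complex $(D_\ast,\delta)$ is
  exact.
\end{proposition}
\begin{pf}
Proposition \ref{tensor} gives $D_{n,m}=C_n\ot\Cb_m$. All $F_i$ annihilate
$\xi_{-w_2.0}\in\Cb_m$ and all $E_i$ annihilate $v_{w_1.0}\in C_n$. So by
(\ref{oneleg})
\begin{align*}
  y\,e_{w_1,w_2}=yv_{w_1.0}\ot\xi_{-w_2.0},\qquad
  x\,e_{w_1,w_2}=v_{w_1.0}\ot x\xi_{-w_2.0}
\end{align*}
for all $y\in U^-$ and $x\in U^+$. Hence the $U$-linear maps $\varphi\ot\id$
and $(-1)^n\id\ot\phib$ are given by the formulae for $h$ and $\hb$. The
exactness statements follow from Theorem \ref{BGG} and the K\"unneth formula
over $\C$.
\end{pf}

\begin{lemma}\label{strand}
  For all $n\ge0$ the map $\delta$ restricts to a bijection
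  \begin{align*}
    \cF_0D_{n+1}\longrightarrow\cF_1D_n\cap\ker\delta.
  \end{align*}
\end{lemma}
\begin{pf}
By Lemma \ref{order} the spaces $\cF_0$ and $\cF_1$ are the parts of order
zero and of order at most one. By Lemma \ref{linear} the map
$\delta:D_{n+1}\to D_n$ raises the order by exactly one. A cycle of order zero
in $D_{n+1}$ is a boundary, and therefore vanishes. A cycle of order at most
one in $D_n$ equals $\delta z$ for some $z$, and hence equals $\delta z_0$,
where $z_0$ is the component of $z$ of order zero.
\end{pf}

\section{Covariant modules}\label{covariant}
\subsection{The fiber at the base point}
Let $\cA=\C_q[G]\subset U^\ast$ be the Hopf algebra of matrix coefficients of
finite dimensional weight modules over $U$, and let
\begin{align*}
  \cB=\{b\in\cA\,|\,b(ut)=\vep(t)b(u)\text{ for all }u\in U,\ t\in L\}.
\end{align*}
This is a subalgebra with $\Delta\cB\subset\cA\ot\cB$. Put $b^+=b-\vep(b)$ and
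$\cB^+=\cB\cap\ker\vep$. A left $\cB$-module or a $\cB$-bimodule $X$ is
\emph{covariant} if it has a left $\cA$-coaction
$\omega\mapsto\omega_{(-1)}\ot\omega_{(0)}$ for which the action maps are
colinear. One may think of $X/\cB^+X$ as the fiber of $X$ at the base point.

\begin{lemma}\label{nakayama}
  Let $X$ be a covariant left $\cB$-module. Every subcomodule of $X$ which is
  contained in $\cB^+X$ is zero.
\end{lemma}
\begin{pf}
By (Q2) the action $(ta)(u)=a(ut)$ of $L$ on $\cA$ is completely reducible.
Its invariants are $\cB$. Let $p:\cA\to\cB$ be the projection along the other
isotypic components. Right multiplication by an element of $\cB$ is
$L$-linear, and so commutes with $p$. Define $\tau:\cA\ot X\to X$ by
$\tau(a\ot\omega)=p(a\kappa(\omega_{(-1)}))\,\omega_{(0)}$. For $b\in\cB$ one
has
\begin{align*}
  \tau(a\ot b\omega)
  =p\big(a\kappa(\omega_{(-1)})\kappa(b_{(1)})b_{(2)}\big)\,\omega_{(0)}
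  =\vep(b)\,\tau(a\ot\omega),
\end{align*}
so $\tau$ vanishes on $\cA\ot\cB^+X$. Since
$\tau(\omega_{(-1)}\ot\omega_{(0)})=\omega$, the claim follows.
\end{pf}

\subsection{Locally finite duals}
The locally finite dual of $W^M$ is
\begin{align*}
  \Omega(M)=\{f\in(W^M)^\ast\,|\,\dim(fU)<\infty\},\qquad(fu)(z)=f(uz).
\end{align*}
It consists of the functionals which factor through a finite dimensional
quotient module of $W^M$, and all such quotients are weight modules. It is a
covariant $\cB$-bimodule with coaction and actions given by
\begin{align*}
  f_{(-1)}(u)f_{(0)}=fu,\qquad
  (bfc)(u\ot m)=b(u_{(1)})\,f(u_{(2)}\ot m)\,c(u_{(3)}).
\end{align*}
In particular $\Omega(\C)=\cB$. Put $I_k=\{b\in\cB\,|\,b(U_k)=0\}$. Then
$I_0=\cB^+$, and (\ref{DeltaUk}) shows that $(\cB^+)^2\subset I_1$.

\begin{lemma}\label{jets}
  The restriction map $\Omega(M)\to(\cF_kW^M)^\ast$ is surjective with kernel
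  $I_k\Omega(M)$. Moreover, $\Omega(M)\cB^+\subset\cB^+\Omega(M)$.
\end{lemma}
\begin{pf}
Surjectivity follows from Lemma \ref{separate}. By (\ref{DeltaUk}) both
$I_k\Omega(M)$ and $\Omega(M)I_k$ lie in the kernel. So it suffices to show
that the kernel is contained in $I_k\Omega(M)$. This assertion passes to
direct summands of $M$. By Lemma \ref{separate} we may thus assume that $M$ is
a $U$-module.

Let $\{m_i\}$ and $\{m^i\}$ be dual bases of $M$ and $M^\ast$. For
$f\in\Omega(M)$ put
\begin{align*}
  f^i(u\ot m)=m^i(um),\qquad b_i(u)=f(u_{(1)}\ot\kappa(u_{(2)})m_i).
\end{align*}
Then $f^i\in\Omega(M)$. The functional $b_i$ is the sum over $j$ of the
products of the matrix coefficients $u\mapsto f(u\ot m_j)$ and
$u\mapsto m^j(\kappa(u)m_i)$, so it lies in $\cA$. It lies in $\cB$ because
$t_{(1)}\kappa(t_{(2)})=\vep(t)$ for $t\in L$. Finally,
\begin{align*}
  \sum_i(b_if^i)(u\ot m)=f(u_{(1)}\ot\kappa(u_{(2)})u_{(3)}m)=f(u\ot m).
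\end{align*}
If $f$ vanishes on $\cF_kW^M$ then $b_i\in I_k$ by (\ref{DeltaUk}), and hence
$f\in I_k\Omega(M)$.
\end{pf}

\section{$q$-Differential forms}\label{forms}
\subsection{Complexes of de Rham type}
\begin{definition}\label{type}
  Let $X^\ast$ be a complex
  $\C=X^{-1}\stackrel{\dif}{\to}X^0\stackrel{\dif}{\to}X^1
  \stackrel{\dif}{\to}\cdots$ of $\cA$-comodules in which $X^0=\cB$, the first
  map is the unit, and each $X^n$ with $n\ge0$ is a covariant $\cB$-bimodule.
  We say that $X^\ast$ is of \emph{de Rham type} if for all $n\ge0$
  \begin{itemize}
    \item[(a)] $X^n\cB^+\subset\cB^+X^n$,
    \item[(b)] $X^{n+1}=\dif X^n+\cB^+X^{n+1}$,
    \item[(c)] $\{\omega\in X^n\,|\,\dif\omega\in\cB^+X^{n+1}\}
               =I_1X^n+\dif X^{n-1}$.
  \end{itemize}
\end{definition}

Condition (c) is the Poincar\'e lemma to first order from the introduction.

\begin{proposition}\label{unique}
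  If $X^\ast$ and $Y^\ast$ are of de Rham type, then $\id_\cB$ extends
  uniquely to an isomorphism $\iota^\ast:X^\ast\to Y^\ast$ of complexes of
  covariant $\cB$-bimodules.
\end{proposition}
\begin{pf}
Suppose that $\iota^\ast$ has been constructed up to degree $n\ge0$. The map
\begin{align*}
  \pi_X:\cB\ot X^n\to X^{n+1},\qquad b\ot\omega\mapsto b\,\dif\omega
\end{align*}
is a map of covariant left $\cB$-modules. Its cokernel $Q$ satisfies
$Q=\cB^+Q$ by (b), so $\pi_X$ is surjective by Lemma \ref{nakayama}. By (c)
the preimage of $\cB^+X^{n+1}$ under $\pi_X$ is
\begin{align*}
  Z_X=\cB^+\ot X^n+1\ot(I_1X^n+\dif X^{n-1}).
\end{align*}
By Lemma \ref{nakayama} the map $\pi_X$ kills every subcomodule contained in
$Z_X$. Thus $\ker\pi_X$ is the largest such subcomodule, and likewise for $Y$.
The comodule isomorphism $\id\ot\iota^n$ maps $Z_X$ onto $Z_Y$, and therefore
$\ker\pi_X$ onto $\ker\pi_Y$. Hence
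$\iota^{n+1}(b\,\dif\omega)=b\,\dif\iota^n(\omega)$ defines an isomorphism of
covariant left $\cB$-modules, and it is the only one which is compatible with
$\dif$.

It remains to check right linearity. The colinear map
\begin{align*}
  X^{n+1}\ot\cB\to Y^{n+1},\qquad
  \omega\ot b\mapsto\iota^{n+1}(\omega b)-\iota^{n+1}(\omega)b
\end{align*}
vanishes for $b=1$, and by (a) it has values in $\cB^+Y^{n+1}$ for
$b\in\cB^+$. By Lemma \ref{nakayama} its image is zero.
\end{pf}

\subsection{The differential calculus $\Gw$}
We recall the definition of the de Rham complex, which is denoted by
$\Gamma^\wedge_{\dif,\mathrm{u}}$ in \cite{HK06} and \cite[Section 7.1]{HK}. A
covariant first order differential calculus over $\cB$ is a covariant bimodule
$\Gamma$ with a colinear derivation $\dif:\cB\to\Gamma$ such that
$\Gamma=\cB\,\dif\cB$. Its quantum tangent space consists of the functionals
$b\mapsto f(\dif b)$ with $f\in(\Gamma/\cB^+\Gamma)^\ast$. From now on
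$\Gamma=\Gamma_\partial\oplus\Gamma_{\overline\partial}$ is the calculus of
Heckenberger and Kolb, that is, the one with quantum tangent space
$(\ad L)F_s+(\ad L)E_s$. Here $(\ad t)u=t_{(1)}u\kappa(t_{(2)})$. For $t\in L$
this element defines the same functional on $\cB$ as $tu$. So the quantum
tangent space and $\vep$ span the image of $U_1$ in $\cB^\ast$, and therefore
\begin{align}\label{ideal}
  \{b\in\cB^+\,|\,\dif b\in\cB^+\Gamma\}=I_1.
\end{align}

Let $\Lambda=\bigoplus_{n\ge0}\Lambda^n$ be the universal differential graded
algebra of $\cB$. Thus $\Lambda^n=\cB\ot(\cB/\C)^{\ot n}$, with elementary
tensors written as $a_0\,\dif a_1\cdots\dif a_n$. Let $\cN$ be the kernel of
the bimodule map $\Lambda^1\to\Gamma$, and put $J=\Lambda\cN\Lambda$. The
differential ideal generated by $\cN$ is $J+\dif J$, and the de Rham complex
is the universal differential calculus
\begin{align*}
  \Gw=\Lambda/(J+\dif J)
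\end{align*}
of $\Gamma$. We augment the complexes $\Lambda$ and $\Gw$ by the unit
$\C\to\cB$.

\begin{proposition}\label{Gamma}
  The complex $\Gw$ is of de Rham type.
\end{proposition}
\begin{pf}
(a) For $a\in\cB$ and $b\in\cB^+$ the element
$(\dif a)b=\dif(a^+b)-a^+\dif b$ lies in $\cB^+\Gamma$, by (\ref{ideal}) and
$(\cB^+)^2\subset I_1$. As $\cB$ and $\dif\cB$ generate $\Gw$, this proves
(a).

(b) Modulo $\cB^+\Gw$ the element $a_0\,\dif a_1\cdots\dif a_{n+1}$ equals
$\vep(a_0)\,\dif a_1\cdots\dif a_{n+1}$, which is exact.

(c) The inclusion $\supset$ follows from (\ref{ideal}) and the Leibniz rule.
For the converse we use the standard contraction $\sigma$ of the augmented
complex $\Lambda$, given by $\sigma(a_0)=\vep(a_0)$ and
\begin{align*}
  \sigma(a_0\,\dif a_1\cdots\dif a_n)
  =\vep(a_0)\,a_1^+\,\dif a_2\cdots\dif a_n.
\end{align*}
One reads off that $\dif\sigma+\sigma\dif=\id$ and $\sigma(\cB^+\Lambda)=0$.
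Moreover, the identity
$\sigma((\dif a)b)=(ab)^+-\vep(a)b^+=a^+b$ shows that
$\sigma(\alpha\beta)=\sigma(\alpha)\beta$ whenever $\alpha$ has positive
degree.

Let $\nu=\sum_ia_i\,\dif b_i\in\cN$. In $\Gamma$ one has
$\dif\sigma(\nu)=\sum_i\vep(a_i)\dif b_i=-\sum_ia_i^+\dif b_i$, so
$\sigma(\nu)\in I_1$ by (\ref{ideal}). Since
$J=\cN\Lambda+\Lambda^{>0}\cN\Lambda$, it follows that
$\sigma(J)\subset I_1\Lambda+J$.

Now let $\omega\in\Lambda^n$ represent a form whose differential lies in
$\cB^+\Gw$. This means that $\dif\omega\in\cB^+\Lambda+J+\dif J$. After
changing $\omega$ by an element of $J$ we may assume that
$\dif\omega\in\cB^+\Lambda+J$. Then
\begin{align*}
  \omega-\dif\sigma\omega=\sigma\dif\omega\in\sigma(J)\subset I_1\Lambda+J,
\end{align*}
which proves the inclusion $\subset$.
\end{pf}

\subsection{The dual of the total complex}
Let $\Omega^n$ be the locally finite dual of $D_n$, and let
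$\dif\omega=\omega\circ\delta$. This is the complex $\Omega^\ast$ of
\cite[Section 7.4]{HK}, augmented by the unit
$\Omega^{-1}=\C\to\cB=\Omega^0$. Its differential is colinear because $\delta$
is $U$-linear. We can now prove the theorem of Heckenberger and Kolb.

\begin{theorem}\label{main}
  Let $G/P_S$ be an irreducible flag manifold and let $q\in\C\setminus\{0\}$
  not be a root of unity. Then $\id_\cB$ extends uniquely to an isomorphism
  $\iota^\ast:\Gw\to\Omega^\ast$ of complexes of covariant $\cB$-bimodules.
\end{theorem}
\begin{pf}
By Propositions \ref{unique} and \ref{Gamma} it suffices to show that
$\Omega^\ast$ is of de Rham type. Lemma \ref{jets} gives (a), and it shows
that restriction induces isomorphisms
\begin{align*}
  \Omega^{n+1}/\cB^+\Omega^{n+1}\cong(\cF_0D_{n+1})^\ast,\qquad
  \Omega^n/I_1\Omega^n\cong(\cF_1D_n)^\ast.
\end{align*}
By Lemma \ref{strand} the sequence of finite dimensional vector spaces
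\begin{align*}
  0\longrightarrow\cF_0D_{n+1}\stackrel{\delta}{\longrightarrow}\cF_1D_n
  \stackrel{\delta}{\longrightarrow}\delta(\cF_1D_n)\longrightarrow0
\end{align*}
is exact. Every functional on $\delta(\cF_1D_n)$ is the restriction of an
element of $\Omega^{n-1}$. This is clear for $n=0$. For $n\ge1$ it follows
from Lemma \ref{jets}, as $\delta(\cF_1D_n)$ lies in some $\cF_kD_{n-1}$.
Dualizing, we obtain an exact sequence
\begin{align*}
  \Omega^{n-1}\stackrel{\dif}{\longrightarrow}\Omega^n/I_1\Omega^n
  \stackrel{\dif}{\longrightarrow}\Omega^{n+1}/\cB^+\Omega^{n+1}
  \longrightarrow0.
\end{align*}
Its exactness is precisely (b) and (c).
\end{pf}

\begin{remark}\upshape
  The theorem and Lemma \ref{jets} identify $\Gw[n]/\cB^+\Gw[n]$ with the dual
  of the sum of the modules $M(w_1.0)\ot M(w_2.0)^\ast$ with
  $l(w_1)+l(w_2)=n$. Put $r=\dim(\gfrak/\pfrak_S)$. The modules $M(w.0)$ have
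  their classical dimensions, and the nilradical of $\pfrak_S$ is abelian, so
  Kostant's theorem \cite{Kos} gives
  $\sum_{w\in\Weyl^S,\,l(w)=j}\dim M(w.0)=\binom{r}{j}$. One thus recovers the
  formula $\dim(\Gw[n]/\cB^+\Gw[n])=\binom{2r}{n}$ of \cite{HK06}.
\end{remark}

\section{Appendix: List of notation}
\begin{tabbing}
  Section \ref{covariant}:\quad\=$V^M$, $\Vb^N$, $W^M$\qquad\=\kill
  Section \ref{prel}:\>$U$, $L$\>$U_q(\gfrak)$ and $U_q(\lfrak_S)$\\
  \>$P$, $\Pb$\>the two parabolic subalgebras containing $L$\\
  \>$V(\mu)$, $M(\lambda)$\>simple modules over $U$ and $L$\\
  Section \ref{verma}:\>$V^M$, $\Vb^N$, $W^M$\>modules induced from $P$,
     $\Pb$, $L$\\
  \>$C_\ast$, $\Cb_\ast$\>the BGG resolution and its twist by $\eta$\\
  Section \ref{induced}:\>$U_k$, $\cF_k$\>filtrations of $U$ and $W^M$\\
  \>$(D_\ast,\delta)$\>total complex of $C_\ast\ot\Cb_\ast$\\
  Section \ref{covariant}:\>$\cA$, $\cB$\>$\C_q[G]$ and $\C_q[G/L_S]$\\
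  \>$\Omega(M)$\>locally finite dual of $W^M$\\
  \>$I_k$\>annihilator of $U_k$ in $\cB$\\
  Section \ref{forms}:\>$\Gw$\>the de Rham complex over $\cB$\\
  \>$\Omega^\ast$\>locally finite dual of $D_\ast$
\end{tabbing}

\end{document}
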